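\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}

\title{Wait and Sell: The Value of Sequential Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller contracts with a buyer who privately knows the distribution of her
value and learns the value later. We determine how much the optimal mechanism
can gain over a single price posted after she has learned it. If every type's
belief has a log-concave density, the gain is at most a factor of $e$, and this
is tight. With zero production cost, the bound holds for every type space, every
prior over types, and all stochastic mechanisms. With positive cost, it holds
for affiliated types, provided that every type expects a value above cost or
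that the seller never trades at a loss. With zero cost, a factor of $4$ also
covers gradual learning and seller-controlled disclosure, and a factor of $5.1$
covers any number of independent buyers.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Many goods are sold before buyers know what they are worth. Airlines and hotels
offer rates that differ in how much is refunded on cancellation, and travelers
sort themselves by how they expect their plans to develop. Other sellers do
without such contracts. European consumers may withdraw from an online purchase
after inspecting the good, and publishers often sell display advertising without
upfront fees.\footnote{See \citet{KS15} and \citet{BCW20}, respectively.} These
sellers are paid only if the buyer still wants the good once she is informed.
How much profit can a seller lose by simply waiting and posting a price?

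This paper answers the question in the sequential screening model of
\citet{CL00}. The buyer's type is a private belief about her future value. She
selects a contract, learns her value, and then chooses among the outcomes that
the contract allows. The obstacle is that the optimal mechanism is unknown in
general. Existing solutions require ordered types and regularity conditions
under which local incentive constraints suffice. Without them, global
constraints bind and the seller may want to randomize
\citep{KS17,BL19,LS25}. Our main assumption concerns each belief separately: it
must have a log-concave density. The prior over beliefs is unrestricted, so
aggregate demand can approximate any demand curve.

We begin with two benchmarks in which the seller observes the buyer's belief. In
both, his profit can exceed that of a single price by an arbitrary factor, even
when all beliefs are exponential. Any guarantee must therefore come from the
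buyer's freedom to choose a contract meant for someone else.

Our main result is that this freedom limits the gain from sequential screening
to a factor of $e$. One exponential belief already produces this factor, because
an advance sale extracts its whole surplus. Adding types, however many and
however different, never makes the worst case worse.

The argument has two steps. A buyer can always imitate another type and then
ignore what she learns. We use this deviation to pool the whole menu into one
price lottery that does not depend on the initial report. We then show that,
under log-concavity, each type pays at least $1/e$ as much under the lottery as
under her original contract. Both steps work type by type, so the optimal
mechanism never has to be found.

Production costs matter when some values fall below cost. The factor $e$
survives if types are ordered by hazard rate, as they are under affiliation, and
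either all expected values exceed cost or the seller never trades at a loss.
Examples show that some such conditions are needed. Finally, a second argument
gives constant bounds for much richer mechanisms, with many rounds of learning,
experiments chosen by the seller, and competing buyers.

\paragraph{Related literature.}
Three lines of work bear on our question. The first characterizes optimal
dynamic mechanisms \citep{CL00,ES07,PST14}. \citet{KS17} and \citet{LS25} study
when randomization helps, and \citet{LS17} show that the seller can gain by
giving different types different information. \citet{BL19} propose monotonic
contracts as an approximation when the first-order approach fails. For a single
sale under log-concavity, our results bound the gains from randomization,
nonmonotonicity, and disclosure.

The second asks when simple contracts are exactly optimal. \citet{KS15} and
\citet{BCW20} give conditions for a static price under ex post participation
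constraints. \citet{Yang26} gives a condition for a nonrefundable price.
\citet{San26} obtains a single refund contract under a maxmin criterion. Like
us, he uses Jensen's inequality to compare a buyer with one who is certain of
her mean value.

The third concerns approximation. The closest paper is \citet{BCW22}. They show
that a static price earns half of the optimal profit under ex post participation
constraints if all types have concave profit functions on a common support.
Their proof compares the price with third-degree price discrimination, and they
show that this comparison gives no guarantee under monotone hazard rates.
\citet{LP18} obtain constant guarantees when the \emph{unconditional} value
distributions have monotone hazard rates. \citet{ADH16} treat values that are
independent over time, and \citet{KL18} treat a renewal process. To our
knowledge, no bound independent of the number of types was known for log-concave
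beliefs. Our extension to richer mechanisms uses two familiar devices: rescaling
values relative to prices, as in \citet{CTT19}, and the ex ante relaxation of
\citet{CHMS10}, \citet{Yan11}, and \citet{Alaei14}.

\paragraph{Organization.}
Section~\ref{sec:model} sets out the model, and Section~\ref{sec:bench} treats
observable beliefs. Section~\ref{sec:main} states the bounds and their limits.
Section~\ref{sec:con} lists what remains open. The appendices contain the
proofs.

\section{Model}\label{sec:model}

A seller (he) can supply one indivisible good to a buyer (she) at cost $c\ge0$.
Both are risk neutral.

\paragraph{Beliefs.}
The buyer privately observes a type $\theta$, drawn from an arbitrary
probability space $\Theta$. Later she privately learns her value $v\ge0$, where
$\E v<\infty$. We write $\E_\theta$ for expectation given $\theta$ and set
$S_\theta(p)=\Pr(v\ge p\mid\theta)$. Given each $\theta$, the value has a
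log-concave density. Uniform, exponential, and truncated normal beliefs are
examples, and supports may differ across types.

For some results, types are \emph{ordered by hazard rate}. This means that
$\Theta$ is linearly ordered and
\begin{equation}\label{HR}
S_\theta(p')S_{\theta'}(p)\le S_\theta(p)S_{\theta'}(p')
\qquad\text{whenever }\theta\le\theta'\text{ and }p\le p'. \tag{HR}
\end{equation}
Affiliation of $\theta$ and $v$ implies \eqref{HR}.

\paragraph{Contracts and payoffs.}
The seller commits to an allocation probability $x(\theta,v)\in[0,1]$ and an
expected payment $t(\theta,v)$ as functions of two successive reports. The buyer
receives $vx-t$ and the seller receives $t-cx$. The buyer decides whether to
participate knowing only $\theta$, and her outside option is zero.

\paragraph{Direct formulation.}
After any first report, a buyer with any value $v\ge0$ chooses her preferred
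outcome from those that the report makes available. Closing this set of outcomes
if necessary, we may take the second report to be truthful after every first
report. The payoff $\phi_\theta(v)=vx(\theta,v)-t(\theta,v)$ is then convex in
$v$, with derivative $x(\theta,v)$ almost everywhere. The remaining constraints
are
\begin{equation}\label{IC}
U_\theta:=\E_\theta\phi_\theta(v)\ge\max\{0,\E_\theta\phi_{\theta'}(v)\}
\qquad\text{for all }\theta,\theta'. \tag{IC}
\end{equation}
The profit from type $\theta$ is
$\pi_\theta=\E_\theta[(v-c)\phi_\theta'(v)]-U_\theta$.

Call a convex function on $[0,\infty)$ with slopes in $[0,1]$ a \emph{schedule}.
Every schedule has the form
\begin{equation}\label{eq:rep}
\phi(v)=\phi(0)+\int(v-p)^+\,d\alpha(p),
\end{equation}
where $\alpha$ is a measure on $[0,\infty)$ of mass at most one. Thus a contract
amounts to a fee $-\phi(0)$ and a lottery $\alpha$ over prices, with the missing
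mass representing no offer. If $v$ has a density and survival function $S$, the
expected payment is
\begin{equation}\label{eq:pay}
T(\phi):=\E[v\phi'(v)-\phi(v)]=-\phi(0)+\int pS(p)\,d\alpha(p).
\end{equation}

A mechanism is \emph{loss-free} if $t\ge cx$ after all reports. Equivalently,
$\phi_\theta(c)\le0$ for all $\theta$.

\begin{lemma}\label{lem:lossfree}
If $\E_\theta v\ge c$ for all $\theta$, then every mechanism satisfying
\eqref{IC} can be replaced by a loss-free one that satisfies \eqref{IC} and
earns at least as much from each type.
\end{lemma}

\paragraph{The seller's problem.}
The seller maximizes $\E\pi_\theta$ subject to \eqref{IC}. We compare his profit
with that of the best \emph{spot price}, posted after the buyer learns her
value:
\[
\Pi^s=\sup_{p\ge c}\,(p-c)\Pr(v\ge p).
\]
Choosing this price requires knowledge of aggregate demand only.

\section{Benchmark Analysis: Observable Beliefs}\label{sec:bench}

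Suppose for now that the seller observes $\theta$ but not $v$.

\paragraph{First best.}
The seller offers the right to buy at cost and charges the fee
$\E_\theta(v-c)^+$. He thereby extracts the entire efficient surplus.

\paragraph{Second best.}
If fees are prohibited, he posts a separate monopoly price for each type. Under
a monotone hazard rate, this price earns at least $1/e$ of that type's surplus
\citep{DRY15}. A restriction on tails is needed even here. If $c=0$ and
$\Pr(v\ge p)=1/p$ on a support $[1,L]$, the surplus is $1+\log L$, while no
price earns more than $1$.

\medskip

A single price approximates neither benchmark. Consider types $k=1,\dots,n$ with
\begin{equation}\label{eq:family}
v-c=\mu_k\xi-d_k,\qquad \mu_k=2^k,\qquad 0\le d_k\le c,
\end{equation}
where $\xi$ is exponential with mean one. Type $k$ has surplus
$w_k=\mu_ke^{-d_k/\mu_k}$. Give her weight $1/w_k$; normalizing the weights does
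not affect profit ratios. The first best earns $n$ and the second best earns
$n/e$. A common markup $p\ge0$ earns only
\begin{equation}\label{eq:two}
\sum_k\frac p{\mu_k}e^{-p/\mu_k}
\le\sum_k2\int_{p/(2\mu_k)}^{p/\mu_k}e^{-z}\,dz\le2.
\end{equation}

\section{The Value of Sequential Screening}\label{sec:main}

We now return to private beliefs. The idea is clearest when $c=0$ and the
mechanism is loss-free. Suppose the buyer may postpone her choice of contract
until she knows her value. She then faces the single schedule
$\psi=\max\{0,\sup_\theta\phi_\theta\}$, which lies above every original
schedule. It cannot lie too far above, since Jensen's inequality and \eqref{IC}
give $\psi(\E_\theta v)\le U_\theta$.

The next lemma obtains the comparisons we need from downward incentive
constraints alone. This refinement will let us handle production costs.

\begin{lemma}[Pooling the menu]\label{lem:pool}
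Let beliefs $1,\dots,n$ have means $m_1\le\dots\le m_n$, and let schedules
$\phi_1,\dots,\phi_n$ satisfy
\begin{equation}\label{eq:down}
\E_k\phi_k\ge\max\{0,\phi_j(m_k)\}\qquad\text{for all }j\le k.
\end{equation}
Then there are a schedule $\psi$ with $\psi(0)=0$ and surcharges $\delta_k\ge0$
such that, for every $k$,
\[
\phi_k-\delta_k\le\psi\ \text{ on }[m_k,\infty),
\qquad \psi(m_k)\le\E_k\phi_k-\delta_k.
\]
\end{lemma}

The pooled schedule has no fee, so it is a lottery over spot prices. The
following inequality compares the payments of a single type under the two
schedules.

\begin{lemma}[Payment comparison]\label{lem:key}
Let $v\ge0$ have a log-concave density and mean $m$. Let $\phi$ and $\psi$ be
schedules with $\phi(0)\le0=\psi(0)$. If $\phi\le\psi$ on $[m,\infty)$ and
$\psi(m)\le\E\phi(v)$, then
\[
T(\phi)\le e\,T(\psi).
\]
\end{lemma}

A price lottery earns little if its prices are mostly very low or very high. The
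bound on $\psi(m)$ limits the weight on low prices, and the requirement
$\psi\ge\phi$ limits the weight on high ones. The proof combines these
constraints using explicit multipliers.

\begin{proposition}\label{prop:typewise}
Suppose that $S_\theta(c)=1$ for all $\theta$, or that \eqref{HR} holds. For
every loss-free mechanism satisfying \eqref{IC}, there is a measure $\beta$ on
$[0,\infty)$ of mass at most one such that
\[
\pi_\theta\le e\int pS_\theta(c+p)\,d\beta(p)\qquad\text{for every }\theta.
\]
\end{proposition}

The same lottery over markups serves all types. Averaging over the prior gives
our main result.

\paragraph{The profit guarantee.}

\begin{theorem}[The value of sequential screening]\label{thm:main}
Let every type's belief have a log-concave density. A mechanism satisfying
\eqref{IC} earns at most $e\,\Pi^s$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
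\item Values are never below cost, as when $c=0$. Types are arbitrary.
\item Types satisfy \eqref{HR}, and $\E_\theta v\ge c$ for all $\theta$.
\item Types satisfy \eqref{HR}, and the mechanism is loss-free.
\end{enumerate}
In each case the factor $e$ is attained.
\end{theorem}

A spot price is deterministic and monotone, and it respects ex post
participation. In cases (i) and (ii), imposing any or all of these requirements
therefore leaves the seller at least $1/e$ of the unrestricted optimum. In
particular, a mandatory withdrawal right costs him at most a fraction $1-1/e$ of
his profit. This is also tight, because with one type and a withdrawal right the
monopoly price is optimal \citep{Myerson81}.

Neither condition in case (iii) can be dropped.

\begin{proposition}\label{prop:limits}
With finitely many shifted exponential beliefs and positive cost, the ratio of
the seller's profit to $\Pi^s$ can be arbitrarily large
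\begin{enumerate}[label=(\alph*)]
\item for loss-free mechanisms, if \eqref{HR} is not imposed; and
\item under \eqref{HR}, if mechanisms need not be loss-free.
\end{enumerate}
\end{proposition}

In (a), all types put the same value on an option to buy at cost, although no
spot price suits more than a few of them. In (b), the seller pays information
rents in cash. Lower types are kept from collecting the cash by a small chance
of having to buy a good that they value far below cost.

\paragraph{Gradual learning, disclosure, and competition.}
We now set $c=0$ and allow any number of buyers to compete for the good. Buyer
$i$ has a \emph{record} $\omega_i$. It consists of her initial type $\theta_i$,
her value $v_i$, all her later signals, and the result of every experiment that
the seller might let her observe. Records are independent across buyers.

A \emph{general mechanism} is a multistage game, together with a Bayes--Nash
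equilibrium in which payments are integrable. The game may control which parts
of $\omega_i$ buyer $i$ sees, and when. Nobody else observes them. Available
actions and outcomes depend only on past actions and on randomization that is
independent of the records.\footnote{This excludes signals whose meaning depends
on a secret draw by the seller. Such signals can permit full surplus extraction
\citep{Krahmer20}.} Each buyer may opt out after seeing $\theta_i$.

Let $x_i(\omega_i)$ and $t_i(\omega_i)$ be buyer $i$'s expected allocation and
payment given her record. She can ignore what she sees and act as if her record
were any fixed $\omega_i'$. Writing $m_i=\E[v_i\mid\theta_i]$, we obtain
\begin{equation}\label{eq:mimic}
\E[v_ix_i(\omega_i)-t_i(\omega_i)\mid\theta_i]
\ge\max\{0,\;m_ix_i(\omega_i')-t_i(\omega_i')\}
\qquad\text{for all }\omega_i'.
\end{equation}
No other incentive constraint is used. We also weaken log-concavity to
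\begin{equation}\label{eq:nbue}
\E[(v_i-p)^+\mid\theta_i]\le m_i\Pr(v_i\ge p\mid\theta_i)
\qquad\text{for all }p\ge0.
\end{equation}
Every belief with a monotone hazard rate satisfies \eqref{eq:nbue}. Beliefs at
later stages are unrestricted.

\begin{lemma}\label{lem:double}
Under \eqref{eq:mimic} and \eqref{eq:nbue}, for every $\kappa\ge0$,
\[
\E t_i\le2\kappa\,\E x_i+4\sup_{p\ge\kappa}\,(p-\kappa)\Pr(v_i\ge p).
\]
\end{lemma}

\begin{theorem}[General mechanisms]\label{thm:general}
Let $c=0$, and let initial beliefs satisfy \eqref{eq:nbue}. With one buyer,
every general mechanism earns at most $4\,\Pi^s$. With any number of buyers, it
earns at most
\[
\frac{2}{1-e^{-1/2}}<5.1
\]
times what the seller can earn by letting all buyers learn their values and then
making take-it-or-leave-it offers to them in sequence.
\end{theorem}

\section{Conclusion}\label{sec:con}

Under the conditions of Theorem~\ref{thm:main}, the worst-case gain from
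sequential screening over a spot price is exactly a factor of $e$. A seller who
observed beliefs could gain without bound. It is the buyer's ability to choose
among contracts that keeps the gain finite.

We do not claim that the constants in Theorem~\ref{thm:general} are tight. With
one buyer and zero cost, the exact factor for beliefs with monotone hazard rates
lies between $e$ and $4$. The same is true for log-concave beliefs with gradual
learning or disclosure. Our results also concern a single sale. Repeated sales
contain multi-good pricing as a special case, and there simple mechanisms can be
arbitrarily far from optimal \citep{HN19}.

\appendix
\numberwithin{lemma}{section}

\section{Proof of Lemma \ref{lem:lossfree}}

Let $b=\sup_{\theta'}\phi_{\theta'}(c)$. By \eqref{IC}, Jensen's inequality, and
monotonicity,
\[
U_\theta\ge\phi_{\theta'}(\E_\theta v)\ge\phi_{\theta'}(c)
\qquad\text{for all }\theta,\theta'.
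\]
Hence $U_\theta\ge b$ for every $\theta$. If $b\le0$, the mechanism is already
loss-free. Otherwise add $b$ to every payment. This preserves \eqref{IC}, raises
profit, and makes the mechanism loss-free. \hfill\qedsymbol

\section{Proof of the reduction to a price lottery}

\subsection{Proof of Lemma \ref{lem:pool}}

Set $\psi_0=0$. For $k=1,\dots,n$, let
$\delta_k=(\phi_k(m_k)-\psi_{k-1}(m_k))^+$ and
\[
\psi_k(v)=
\begin{cases}
\psi_{k-1}(v),&v\le m_k,\\
\max\{\psi_{k-1}(v),\,\phi_k(v)-\delta_k\},&v\ge m_k.
\end{cases}
\]
The two branches agree at $m_k$, and each is convex with slopes in $[0,1]$. The
right derivative of $\psi_k$ at $m_k$ is at least that of $\psi_{k-1}$. By
induction, $\psi_k$ is a schedule with $\psi_k(0)=0$.

Put $\psi=\psi_n$. Then $\psi\ge\psi_k\ge\phi_k-\delta_k$ on $[m_k,\infty)$.
Steps $k,\dots,n$ leave the value at $m_k$ unchanged, so
$\psi(m_k)=\psi_{k-1}(m_k)$. If $\delta_k=0$, then \eqref{eq:down} gives
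\[
\psi(m_k)\le\max\{0,\phi_1(m_k),\dots,\phi_{k-1}(m_k)\}\le\E_k\phi_k.
\]
If $\delta_k>0$, then
$\psi(m_k)=\phi_k(m_k)-\delta_k\le\E_k\phi_k-\delta_k$ by Jensen's inequality.
\hfill\qedsymbol

\subsection{Proof of Lemma \ref{lem:key}}

Rescale so that $m=1$. Let $g$ be the density, $F$ the distribution function,
$S=1-F$, and $h=g/S$. The support is an interval with $1$ in its interior, and
$g$ is locally Lipschitz on that interior. Define
\begin{align*}
u(p)&=\E(v-p)^+,\\
I(p)&=\E(p-v)^+=u(p)-1+p,\\
M(p)&=\E[v;\,v\le p]=pF(p)-I(p),
\end{align*}
and set
\[
s=S(1),\qquad \eta=s/u(1),\qquad \lambda=(e-1)\eta.
\]
A log-concave density has a nondecreasing hazard rate $h$ \citep{BB05}. Hence
the mean residual value $u/S$ is nonincreasing and at most $1/h$. Since
$u(1)=I(1)$, it follows that
\begin{equation}\label{eq:basic}
\eta\ge\max\{1,h(1)\},\qquad
\eta^2\ge\frac{g(1)}{I(1)},\qquad
\lambda I(1)=(e-1)s.
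\end{equation}

The number $\lambda$ will be the multiplier on $\psi(1)\le\E\phi$. The
multiplier on $\phi\le\psi$ will be the second derivative of
\[
H(p)=
\begin{cases}
esp+\lambda(1-p),&0\le p\le1,\\
pS(p)+\lambda u(p),&p\ge1.
\end{cases}
\]
By \eqref{eq:basic}, both branches equal $es$ at $p=1$. We first prove a moment
inequality and then use it to establish two properties of $H$.

\begin{lemma}\label{lem:moment}
For $p$ in the interior of the support, $2M(p)^2\ge p^2g(p)I(p)$.
\end{lemma}

\begin{proof}
Let $\gamma(z)=g(p(1-z))/g(p)$ on $[0,1]$. The claim is equivalent to
\[
2\Bigl(\int_0^1(1-z)\gamma(z)\,dz\Bigr)^2\ge\int_0^1z\gamma(z)\,dz.
\]
Choose $b\in\mathbb R$ so that $D(z)=\gamma(z)-e^{-bz}$ satisfies
$\int_0^1(1-z)D=0$. The function $\log\gamma(z)+bz$ is concave and vanishes at
zero. Hence, for some $z_0\in[0,1]$, $D$ is nonnegative before $z_0$ and
nonpositive after it. If $z_0=1$, then $D=0$ almost everywhere. Otherwise,
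\[
(1-z_0)\int_0^1zD=\int_0^1(z-z_0)D\le0.
\]
It therefore suffices to treat $\gamma(z)=e^{-bz}$.

Let $X$ be the sum of two independent variables with density $2(1-z)$ on
$[0,1]$, and let $Y$ have density $2z$ on $[0,1]$. The claim now reads
$\E e^{-bX}\ge\E e^{-bY}$. We use the sign-change argument of \citet{KN63}. Both
variables have mean $2/3$. The density of $X$ minus that of $Y$ equals
$2z(1-2z+z^2/3)$ on $(0,1)$ and is positive on $(1,2)$. Its signs are thus
$+,-,+$, with changes at $3-\sqrt6$ and $1$. Let $\ell$ be the affine function
that agrees with $e^{-bz}$ at these two points. By convexity, $e^{-bz}-\ell(z)$
has weakly the same signs. Since $\E\ell(X)=\E\ell(Y)$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:convex}
The function $H$ is convex.
\end{lemma}

\begin{proof}
\textit{Step 1: the junction at $1$.}
The right derivative at $1$ minus the left derivative is
\[
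s-g(1)-\lambda s-(es-\lambda)=\lambda F(1)-\lambda I(1)-g(1)=\lambda M(1)-g(1).
\]
By \eqref{eq:basic} and Lemma~\ref{lem:moment},
$\lambda M(1)\ge(e-1)g(1)/\sqrt2>g(1)$.

\smallskip
\noindent\textit{Step 2: a sufficient condition to the right of $1$.}
Inside the support, $-H'(p)=(\lambda-1)S(p)+pg(p)\ge0$. Beyond the support,
$H'=0$. At almost every interior point $p>1$, the derivative $b=(\log g)'(p)$
exists and $H''(p)=g(p)(\lambda-2-pb)$. It remains to prove that
\begin{equation}\label{eq:curv}
\lambda\ge2+pb.
\end{equation}
This is immediate if $b\le-2$, so assume $b>-2$.

\smallskip
\noindent\textit{Step 3: the case $b\le0$.}
Concavity of $\log g$ gives $g(1-z)\le g(1)e^{-bz}$ for $z\in[0,1]$, whatever
the sign of $b$. Therefore
\[
J:=\frac{I(1)}{g(1)}\le J_b:=\int_0^1ze^{-bz}\,dz.
\]
We have $b^2J_b=1-(1+b)e^{-b}$. The function $\frac52b^2(2+b)^{-2}-b^2J_b$
vanishes at zero and has derivative
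\[
\frac b{(2+b)^3}\bigl[10-(2+b)^3e^{-b}\bigr].
\]
The bracket is positive because $(2+b)^3e^{-b}\le27/e<10$. The function is thus
nonnegative on $(-2,\infty)$. Together with $J_0=1/2$, this gives
$(2+b)^2J_b\le5/2<(e-1)^2$. Hence, for every $b>-2$,
\begin{equation}\label{eq:J}
(e-1)J^{-1/2}\ge2+b.
\end{equation}
By \eqref{eq:basic}, $\lambda\ge(e-1)J^{-1/2}$. If $b\le0$, then
$2+b\ge2+pb$, and \eqref{eq:curv} follows.

\smallskip
\noindent\textit{Step 4: the case $b>0$.}
Put $\tau=p-1$ and $\sigma=s/g(1)$. Now $g\ge g(1)$ on $[1,p]$. Thus
$S(1+z)\le g(1)(\sigma-z)$ for $0\le z\le\tau$, and in particular
$\tau\le\sigma$. Also, $u(p)\le S(p)^2/g(p)\le g(1)(\sigma-\tau)^2$.
Consequently,
\[
J=\frac{u(1)}{g(1)}\le\int_0^\tau(\sigma-z)\,dz+(\sigma-\tau)^2
=\sigma^2-\sigma\tau+\frac{\tau^2}2\le\Bigl(\sigma-\frac\tau4\Bigr)^2.
\]
So $\sigma\ge\sqrt J+\tau/4$. Moreover, $bJ\le\int_0^1bze^{-bz}\,dz\le1/e$.
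Using \eqref{eq:J} and $e(e-1)>4$, we obtain
\[
\lambda=(e-1)\frac\sigma J\ge(e-1)J^{-1/2}+\frac{e(e-1)}4\,b\tau
\ge2+b+b\tau=2+pb.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sandwich}
We have $es\ge1$, and for all $p\ge0$,
\[
pS(p)+\lambda u(p)\le H(p)\le e\,pS(p)+\lambda(1-p)^+.
\]
\end{lemma}

\begin{proof}
\textit{Step 1: the upper bound.}
For $p\le1$, it follows from $s\le S(p)$. For $p\ge1$, it follows from
$\lambda u(p)\le\lambda S(p)/\eta\le(e-1)pS(p)$.

\smallskip
\noindent\textit{Step 2: a bound on $s$.}
For $p\in[0,1]$, let $\zeta=\eta\,(\E[v\mid v>p]-1)$. We claim that
\begin{equation}\label{eq:zeta}
es\ge S(p)e^\zeta,\qquad 0\le\zeta\le1,\qquad 1-\zeta\le\eta(1-p).
\end{equation}
The cumulative hazard $\Lambda=-\log S$ has slope at most $\eta$ on $[0,1]$.
Thus $\Lambda(v)-\Lambda(1)\ge\eta(v-1)$ for $v\le1$. The variable $\Lambda(v)$
is exponential with mean one, so
\[
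\E[\Lambda(v)-\Lambda(1);\,v>1]=s=\eta\,\E[v-1;\,v>1].
\]
Combining the two ranges gives
$\Lambda(p)+1=\E[\Lambda(v)\mid v>p]\ge\Lambda(1)+\zeta$. This is the first
inequality in \eqref{eq:zeta}. The others follow from
\[
\max\{1,\,p+1/\eta\}\le\E[v\mid v>p]\le\E[v\mid v>1]=1+1/\eta.
\]
Taking $p=0$ yields $es\ge1$.

\smallskip
\noindent\textit{Step 3: the lower bound.}
Only $0<p<1$ needs proof. There the bound is equivalent to
\[
N(p):=S(p)+\lambda I(p)/p\le es.
\]
The function $N$ extends continuously to $[0,1]$, with $N(0)=1$ and $N(1)=es$.
It equals $1$ wherever $F=0$. If the bound fails, $N$ therefore attains a
maximum above $es$ at some $p<1$ in the interior of the support. We evaluate all
functions at this point.

The condition $N'=0$ reads $p^2g=\lambda M$. Lemma~\ref{lem:moment} then gives
$M/I\ge\lambda/2\ge(e-2)\eta$. Since the mean is one,
$\E[v-1;\,v>p]=F-M$. Using $F=(M+I)/p$ and \eqref{eq:zeta}, we obtain
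\[
S\zeta=\eta(F-M)=\frac{\eta I}p\Bigl[1+(1-p)\frac MI\Bigr]
\ge\frac{\eta I}p\bigl[1+(e-2)(1-\zeta)\bigr].
\]
In particular, $\zeta>0$. The function $z/(e^z-1)$ is convex, so on $[0,1]$ it
lies below its chord $[1+(e-2)(1-z)]/(e-1)$. Hence
\[
es-S\ge S(e^\zeta-1)\ge\frac{(e-1)S\zeta}{1+(e-2)(1-\zeta)}
\ge\frac{\lambda I}p.
\]
This contradicts $N(p)>es$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
The function $H$ is convex, vanishes at infinity, and has constant slope
$es-\lambda$ on $[0,1]$. Therefore $H(p)=\int(z-p)^+\,d\nu(z)$ for a nonnegative
measure $\nu$ on $[1,\infty)$ of mass $\lambda-es$.

Represent $\phi$ and $\psi$ as in \eqref{eq:rep}, with measures $\alpha$ and
$\beta$, and let $a=-\phi(0)\ge0$. By \eqref{eq:pay},
Lemma~\ref{lem:sandwich}, and $\phi\le\psi$ on $[1,\infty)$,
\begin{align*}
T(\phi)+\lambda\,\E\phi
&=-(\lambda-1)a+\int[pS(p)+\lambda u(p)]\,d\alpha(p)\\
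&\le-(\lambda-es)a+\int H\,d\alpha
=\int\phi\,d\nu\le\int\psi\,d\nu=\int H\,d\beta.
\end{align*}
Finally, $\E\phi\ge\psi(1)=\int(1-p)^+\,d\beta(p)$. Thus
\[
T(\phi)\le\int[H(p)-\lambda(1-p)^+]\,d\beta(p)
\le e\int pS(p)\,d\beta(p)=e\,T(\psi).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:typewise}}

Write $q_\theta=S_\theta(c)$. A type with $q_\theta=0$ has $\pi_\theta\le0$ and
can be ignored.

\smallskip
\noindent\textit{Step 1: condition on gains from trade.}
Fix finitely many types $1,\dots,n$. Let $\E_k^+$ denote expectation under the
law of $z=v-c$ given type $k$ and $v>c$. This law has a log-concave density;
call its mean $m_k$. Define
\[
\ell_k=-\E_k[\phi_k(v);\,v\le c],\qquad
\hat\phi_k(z)=\phi_k(c+z)-\ell_k/q_k\quad(z\ge0).
\]
Since the mechanism is loss-free, $\ell_k\ge0$ and $\hat\phi_k(0)\le0$. Also,
$\E_k^+\hat\phi_k=U_k/q_k\ge0$. Trade at values below cost reduces surplus, so
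\begin{equation}\label{eq:cond}
\pi_k\le q_k\E_k^+[z\hat\phi_k'(z)]-U_k=q_kT_k(\hat\phi_k),
\end{equation}
where $T_k$ is the expected payment under the conditional law.

\smallskip
\noindent\textit{Step 2: the downward constraints survive.}
If every $q_k=1$, order the types by $m_k$. Then $\ell_k=0$, and \eqref{eq:down}
follows from \eqref{IC} and Jensen's inequality.

Under \eqref{HR}, use the given order and let $j\le k$. Setting $p=0$ in
\eqref{HR} shows that type $k$'s value stochastically dominates type $j$'s, so
$q_k\ge q_j$. Setting $p=c$ shows the same for the conditional laws, so
$m_k\ge m_j$. The function $\phi_j(v)\mathbf 1\{v\le c\}$ is nondecreasing
because $\phi_j(c)\le0$. Its expectation under type $k$ is therefore at least
$-\ell_j$. By \eqref{IC} and Jensen's inequality,
\[
\E_k^+\hat\phi_k\ge\frac{\E_k\phi_j}{q_k}
\ge\phi_j(c+m_k)-\frac{\ell_j}{q_k}\ge\hat\phi_j(m_k).
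\]

\smallskip
\noindent\textit{Step 3: pool and compare payments.}
Apply Lemma~\ref{lem:pool} to the conditional laws and the schedules
$\hat\phi_k$. Let $\beta$ represent the resulting $\psi$. Lemma~\ref{lem:key},
applied to $\hat\phi_k-\delta_k$ and $\psi$, gives
$T_k(\hat\phi_k)+\delta_k\le e\,T_k(\psi)$. By \eqref{eq:cond},
\[
\pi_k\le e\,q_kT_k(\psi)=e\int pS_k(c+p)\,d\beta(p)
\qquad\text{for }k=1,\dots,n.
\]

\smallskip
\noindent\textit{Step 4: arbitrary type spaces.}
The measures on $[0,\infty)$ of mass at most one form a weak-$*$ compact set.
Each function $p\mapsto pS_\theta(c+p)$ is continuous and vanishes at infinity.
The measures satisfying the required inequality for a given $\theta$ thus form a
closed subset. By Step 3, any finitely many of these subsets intersect. Hence
all of them do. \hfill\qedsymbol

\section{Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:limits}}

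\subsection{The bound and its attainment}

In cases (i) and (ii), Lemma~\ref{lem:lossfree} lets us assume that the
mechanism is loss-free. In all three cases, Proposition~\ref{prop:typewise} then
gives
\[
\E\pi_\theta\le e\int p\Pr(v\ge c+p)\,d\beta(p)\le e\,\Pi^s.
\]
For attainment, take one type with $v-c$ exponential of mean one. An advance
sale at price $c+1$ is loss-free and earns $1$, while
$\Pi^s=\max_ppe^{-p}=1/e$. This example belongs to all three cases.
\hfill\qedsymbol

\subsection{The two counterexamples}

We use the family \eqref{eq:family}, with $c=\max_kd_k$ and weights $1/w_k$. By
\eqref{eq:two}, a spot price earns at most $2$.

\paragraph{Part (a).}
Set $d_k=\mu_k\log\mu_k$, so that $w_k=1$. Every type accepts the right to buy
at cost for a fee of $1$. This contract is loss-free and earns $n$.

\paragraph{Part (b).}
Fix an integer $L\ge1$. Let $G=4^{L+1}$, $n=LG$, and $y=1/(2G)$. Divide the
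types into $G$ consecutive groups of size $L$. For $j=0,\dots,G$, set
$x_j=\frac12+jy$ and $p_j=2^{jL}/G$. For type $k$ in group $j$, the ratio
$z_k=p_j/\mu_k$ lies in $[1/G,\,2^{L-1}/G]$. Since $x_j/x_{j-1}\le1+1/G$, we
have
\begin{equation}\label{eq:group}
x_je^{-z_k}\le x_{j-1},\qquad z_k^2/2\le y/16.
\end{equation}
Give this type the schedule
\[
\phi_k(v)=b_k+\varepsilon_k(v-c)+(x_j-\varepsilon_k)(v-c-p_j)^+,
\]
where $b_k$ is chosen so that $U_k=w_k(x_{j-1}+y/4)$. For fixed $d_k$, as
$\varepsilon_k\downarrow0$, the constant $b_k$ tends to a limit below $w_k$, and
\[
\frac{\pi_k}{w_k}\to x_j(1+z_k)e^{-z_k}-x_{j-1}-\frac y4
\ge\frac{3y}4-\frac{z_k^2}2>\frac y2.
\]

Choose the parameters in the order $k=n,\dots,1$, starting from $d_n=0$. For
$k<n$, take $d_k>d_{k+1}$ so large that, for every $l>k$,
\[
b_l+\varepsilon_l(\mu_k-d_k)+w_k<0,\qquad 2w_k\le w_l\,y/4.
\]
Once $d_k$ is fixed, take $\varepsilon_k\in(0,\frac12)$ so small that
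$b_k\le w_k$, $\varepsilon_k\mu_n\le w_k$, and $\pi_k\ge w_ky/2$.

Let $k<l$ belong to groups $j\le j'$. The first condition on $d_k$ gives
$\E_k\phi_l<0\le U_k$. In the other direction,
\[
\E_l\phi_k\le2w_k+w_l\,x_je^{-p_j/\mu_l}\le w_l(y/4+x_{j'-1})=U_l.
\]
The second inequality uses \eqref{eq:group} if $j=j'$, and $x_j\le x_{j'-1}$
otherwise. Thus \eqref{IC} holds.

Type $k$'s hazard rate is zero below $c-d_k$ and $1/\mu_k$ above it. It is
pointwise nonincreasing in $k$, which gives \eqref{HR}. Total profit is at least
$ny/2=L/4$, and $L$ is arbitrary. \hfill\qedsymbol

\section{Proof of Theorem \ref{thm:general}}

\subsection{Proof of Lemma \ref{lem:double}}

Drop the index $i$. For $z\ge0$, define
\[
\psi(z)=\max\Bigl\{0,\ \sup_\omega\,[zx(\omega)-t(\omega)]\Bigr\}.
\]
Fix a type with mean $m$ and expected payoff $U$. By \eqref{eq:mimic},
$\psi(m)\le U$. So $\psi$ is finite, and it is a schedule with $\psi(0)\ge0$.
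Let $\beta$ represent it as in \eqref{eq:rep}. Then
\begin{align*}
\E_\theta[t-2\kappa x]
&=\E_\theta[2(v-\kappa)x-t]-2U\\
&\le\E_\theta\,\psi\bigl(2(v-\kappa)^+\bigr)-2\psi(m)\\
&\le2\int\bigl[\E_\theta(v-\kappa-p/2)^+-(m-p)^+\bigr]\,d\beta(p).
\end{align*}
Write $S=S_\theta(\kappa+p/2)$. By \eqref{eq:nbue}, the integrand is at most
$mS-(m-p)^+\le pS$. The measure $\beta$ does not depend on the type, so
averaging gives
\[
\E[t-2\kappa x]\le4\int\frac p2\,\Pr\Bigl(v\ge\kappa+\frac p2\Bigr)\,d\beta(p).
\]
Since $\beta$ has mass at most one, the lemma follows. \hfill\qedsymbol

\subsection{From one buyer to many}

For one buyer, take $\kappa=0$ in Lemma~\ref{lem:double}.

For several buyers, let $z_i=\frac12\E x_i$, so that $\sum_iz_i\le\frac12$. Let
$r_i(z)$ be the supremum of revenue from buyer $i$ alone over spot price
lotteries that sell with probability at most $z$. This function is nonnegative,
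nondecreasing, and concave, and it is bounded by $\E v_i$.

Suppose $z_i>0$, and let $\kappa\ge0$ be a supergradient of $r_i$ at $z_i$. For
any price $p$ with sale probability $S=\Pr(v_i\ge p)$,
\[
(p-\kappa)S\le r_i(S)-\kappa S\le r_i(z_i)-\kappa z_i.
\]
Lemma~\ref{lem:double} therefore yields $\E t_i\le4r_i(z_i)$. If $z_i=0$, the
same bound holds because participation forces $\E t_i\le0$.

Now draw independent prices $P_i$ from any lotteries with sale probabilities at
most $z_i$. Approach the buyers in decreasing order of price until one accepts.
For $y\ge0$, let $Z(y)=\sum_i\Pr(v_i\ge P_i>y)\le\frac12$. By independence,
revenue exceeds $y$ with probability at least
\[
1-e^{-Z(y)}\ge2(1-e^{-1/2})Z(y).
\]
Moreover, $\int_0^\infty Z(y)\,dy=\sum_i\E[P_i;\,v_i\ge P_i]$. Some realization
of the prices earns at least the expected revenue. Taking suprema over the
lotteries, the value of sequential offers is at least
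\[
2(1-e^{-1/2})\sum_ir_i(z_i)\ge\frac{1-e^{-1/2}}2\sum_i\E t_i.
\]
This proves Theorem~\ref{thm:general}. \hfill\qedsymbol

\end{document}
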